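\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\title{A blow-up lemma for linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is linear if any two of its edges share at most one vertex. Weak hypergraph regularity is known to suffice for counting small linear hypergraphs. We prove that it also suffices for a blow-up lemma, valid for all spanning linear hypergraphs of bounded degree in every uniformity. In particular, every large uniformly dense $n$-vertex $k$-graph with minimum vertex degree $\Omega(n^{k-1})$ contains every linear $k$-graph of bounded degree on at most $n$ vertices. This was previously known for factors, loose cycles, hypertrees and, when $k=3$, expansions of separable graphs. As a second consequence, we remove the separability assumption from the transversal blow-up lemma of Cheng and Staden. The proof applies the color absorption method for graph transversals to the vertices of the host.
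\end{abstract}

\section{Introduction}
Many embedding theorems assert that a host whose edges are well distributed contains every sparse guest of the same order. The standard example is the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}, by which super-regular pairs are as good as complete bipartite graphs for embedding spanning graphs of bounded degree. Keevash~\cite{Keevash} proved a blow-up lemma for $k$-uniform hypergraphs, or \emph{$k$-graphs}, under strong regularity, which controls the distribution of edges relative to lower-order hypergraphs. The most basic notion of regularity asks only that the edges be spread over large sets of vertices. Its one-sided form is the following.

\begin{defn}
An $n$-vertex $k$-graph $G$ is \emph{$(d,\eps)$-uniformly dense} if, for all $U_1,\dots,U_k\subseteq V(G)$, at least $d|U_1|\cdots|U_k|-\eps n^k$ tuples in $U_1\times\dots\times U_k$ form edges of $G$.
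\end{defn}

For $k\geq 3$ this condition does not force all small subgraphs. For instance, the cyclic triangles of a random tournament form a uniformly dense $3$-graph in which no four vertices span three edges. The natural guests in this setting are the \emph{linear} hypergraphs, in which any two edges share at most one vertex. Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS} and Conlon, H\`an, Person and Schacht~\cite{CHPS} showed that weak regularity is enough to count copies of any fixed linear hypergraph.

Several spanning linear hypergraphs have since been found in uniformly dense $k$-graphs with minimum vertex degree $\Omega(n^{k-1})$. Lenz and Mubayi~\cite{LM} found $F$-factors for every fixed linear $F$, and Lenz, Mubayi and Mycroft~\cite{LMM} found loose Hamilton cycles. Han, Im, Kim and Yang~\cite{HIKY} found bounded degree spanning hypertrees under a weaker density assumption. Ding, Han, Sun, Wang and Zhou~\cite{DHSWZ} characterized the $3$-graphs $F$ for which an $F$-factor is forced. H\`an, Han and Morris~\cite{HHM}, who extended the results of \cite{LM,LMM} to sparse hosts, pointed out that no general statement like the blow-up lemma was known for $k$-graphs in this setting.

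The closest earlier result comes from graph transversals. Given graphs $(G_c:c\in\cC)$ on a common vertex set, a copy of a graph $H$ is a \emph{transversal} if there is a bijection from its edges to the set $\cC$ of colors such that each edge lies in the graph of its color~\cite{JK}. Montgomery, M\"uyesser and Pehova~\cite{MMP} introduced color absorption to find transversal factors and trees. Chakraborti, Im, Kim and Liu~\cite{CIKL} developed this method into a transversal bandwidth theorem. Cheng and Staden~\cite{CS} used similar ideas to prove a transversal blow-up lemma, which has been applied in \cite{CRWZ,CS2}. Their lemma can be read as a blow-up lemma for weakly regular $3$-graphs whose guest is the \emph{expansion} of a graph $H$, obtained by adding a new vertex to each edge. It requires $H$ to be \emph{separable}, meaning that deleting $o(n)$ vertices leaves components of order $o(n)$. They remarked that this assumption appears unnecessary, and asked which hypergraphs embed into weakly super-regular triples and into uniformly dense hypergraphs (see \cite[Problem~1.5]{CS} and the discussion around it).

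All the spanning structures above can be cut into small pieces with few edges between them. This fails for a typical linear hypergraph of bounded degree, which is an expander. We show that no such assumption is needed.

\begin{theorem}\label{thm:dense}
For all integers $k,\Delta\geq 2$ and every $d>0$, there exist $\eps>0$ and $n_0$ such that the following holds for $n\geq n_0$. If $G$ is an $n$-vertex $(d,\eps)$-uniformly dense $k$-graph in which every vertex lies in at least $dn^{k-1}$ edges, then $G$ contains every linear $k$-graph with at most $n$ vertices and maximum degree at most $\Delta$.
\end{theorem}

Theorem~\ref{thm:dense} is a special case of a blow-up lemma in which every edge of the guest may have its own host. To state it, let $V$ and $e$ be finite sets. A \emph{relation} on $e$ is a set $L$ of maps from $e$ to $V$. Nonempty sets $C_x\subseteq V$ for $x\in e$ define a \emph{box} $C_e=\prod_{x\in e}C_x$, and the \emph{density} of $L$ on this box is $|L\cap C_e|/|C_e|$. We write $e-x$ for $e\setminus\{x\}$. The \emph{link} $L^{x\to v}$ is the relation on $e-x$ consisting of the maps that belong to $L$ once extended by $x\mapsto v$.

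\begin{defn}
A relation $L$ is \emph{$(\eps,d)$-dense} on $C_e$ if it has density at least $d$ on every box $W_e\subseteq C_e$ with $|W_x|\geq\eps|C_x|$ for all $x\in e$. It is \emph{$(\eps,d)$-super-dense} on $C_e$ if, in addition, $L^{x\to v}$ has density at least $d$ on $C_{e-x}$ for all $x\in e$ and $v\in C_x$.
\end{defn}

\begin{theorem}[Blow-up lemma for linear hypergraphs]\label{main}
For all integers $k,\Delta\geq 2$ and every $d>0$ there exists $\eps>0$ such that, for every $\kappa>0$, the following holds for all sufficiently large $n$.

Let $H$ be an $n$-vertex linear hypergraph with edge sizes between $2$ and $k$ and maximum degree at most $\Delta$. Let $(X_1,\dots,X_r)$ and $(V_1,\dots,V_r)$ be partitions of $V(H)$ and of a set $V$, with $|X_i|=|V_i|\geq\kappa n$ for all $i$. For $x\in X_i$, write $V_x=V_i$. Suppose that each edge $e$ is given a relation $G_e\subseteq V_e$, and that the following hold.
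\begin{enumerate}[label={\bfseries A\arabic*}]
\item\label{A1} Each $G_e$ is $(\eps,d)$-dense on $V_e$.
\item\label{A2} Each $v\in V_i$ is accepted by at least $d|X_i|$ vertices of $X_i$. Here $x$ \emph{accepts} $v$ if $G_e^{x\to v}$ has density at least $d$ on $V_{e-x}$ for every edge $e\ni x$.
\item\label{A3} $P\subseteq V(H)$ is a set of at most $\eps\min_i|V_i|$ vertices, and each $x\in P$ has a target set $T_x\subseteq V_x$ with $|T_x|\geq d|V_x|$.
\end{enumerate}
Then there is a bijection $\phi:V(H)\to V$ such that $\phi(X_i)=V_i$ for all $i$, $\phi|_e\in G_e$ for all $e\in E(H)$, and $\phi(x)\in T_x$ for all $x\in P$.
\end{theorem}

Condition \ref{A2} holds whenever all the relations are super-dense, so the case $k=2$ contains the usual blow-up lemma. As in the graph blow-up lemma of Allen, B\"ottcher, H\`an, Kohayakawa and Person~\cite{ABHKP}, the constant $\eps$ does not depend on the number of parts, and degree conditions are needed only at a positive proportion of the vertices of $H$.

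Linearity is necessary in Theorem~\ref{main} for every single $H$. Indeed, suppose that two edges $e,f$ share vertices $x\neq y$. Take $r=1$ and a uniformly random set $B\subseteq V\times V$. Let $G_e$ consist of the maps $g$ with $(g(x),g(y))\in B$, let $G_f$ consist of those with $(g(x),g(y))\notin B$, and let all other relations be complete. With high probability every relation is $(\eps,1/3)$-super-dense, but there is no embedding. When all edges share one host, as in Theorem~\ref{thm:dense}, some non-linear guests are also forced~\cite{DHSWZ,LM}, and we do not attempt to classify these.

Applying Theorem~\ref{main} to expansions gives the transversal blow-up lemma for all graphs of bounded degree.

\begin{theorem}\label{thm:transversal}
For every integer $\Delta\geq 2$ and every $d>0$ there exists $\eps>0$ such that, for every $\kappa>0$, the following holds for all sufficiently large $n$.

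Let $H$ be an $n$-vertex graph with maximum degree at most $\Delta$. Let $(X_1,\dots,X_r)$ and $(V_1,\dots,V_r)$ be partitions of $V(H)$ and of a set $V$, with $|X_i|=|V_i|\geq\kappa n$ for all $i$. For $i\leq j$, let $E_{ij}$ be the set of edges of $H$ with one end in $X_i$ and the other in $X_j$. Let $(G_c:c\in\cC)$ be graphs on $V$, where $\cC$ is the disjoint union of sets $\cC_{ij}$ with $|\cC_{ij}|=|E_{ij}|$. Suppose that whenever $E_{ij}\neq\varnothing$, we have $|E_{ij}|\geq\kappa n$ and the relation $\{(u,v,c):uv\in E(G_c)\}$ is $(\eps,d)$-super-dense on $V_i\times V_j\times\cC_{ij}$.

Then there is a transversal copy of $H$ in which each $X_i$ is mapped to $V_i$ and each $E_{ij}$ receives the colors in $\cC_{ij}$. Moreover, up to $\eps\kappa n$ vertices of $H$ may be restricted to prescribed target sets, each containing at least a $d$-proportion of the corresponding part.
\end{theorem}

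Up to a change of constants, this contains Theorems~1.2 and~1.8 of \cite{CS} with their separability assumption deleted.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$. A statement holds for $a\ll b,c$ if it holds whenever $a>0$ is sufficiently small in terms of $b$ and $c$. Constants in a hierarchy are chosen from right to left. For a nonempty finite set $A$, we denote the uniform probability measure on $A$ by $\mu_A$. Thus $\mu_A(v)=1/|A|$ if $v\in A$, and $\mu_A(v)=0$ otherwise.

Two distinct vertices of a hypergraph are \emph{neighbors} if they lie in a common edge, and distances refer to this adjacency. We write $N(x)$ for the set of neighbors of $x$, and $N^j[S]$ for the set of vertices at distance at most $j$ from a set $S$. If the edges have size at most $k$ and the maximum degree is at most $\Delta$, then $|N^j[S]|\leq(k\Delta)^j|S|$. A set is \emph{scattered} if its vertices are pairwise at distance at least three. By greedy coloring, the vertex set can be partitioned into $(k\Delta)^2$ scattered sets.

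\begin{lemma}[McDiarmid's inequality~\cite{McD}]\label{lem:mcd}
Let $f$ be a real function of $m$ independent random variables such that changing the $i$-th variable changes $f$ by at most $c_i$. Then, for every $a>0$,
\[\mathbb{P}\big[|f-\E f|\geq a\big]\leq 2\exp\Big(-2a^2\Big/\sum_{i\in[m]}c_i^2\Big).\]
\end{lemma}

Each time we use Lemma~\ref{lem:mcd}, there are polynomially many bad events in $n$, each of probability at most $\exp(-n^{1/5})$. We can therefore avoid all of them at once.

\subsection{Dense relations}
We identify a relation on a one-element set with a subset of $V$. The following facts are immediate from the definition. Suppose that $L$ is $(\eps,d)$-dense on $C_e$.
\begin{enumerate}[label={\bfseries B\arabic*}]
\item\label{B1} If $C'_x\subseteq C_x$ and $|C'_x|\geq\delta|C_x|$ for all $x\in e$, then $L$ is $(\eps/\delta,d)$-dense on $C'_e$.
\item\label{B2} If $x\in e$ and $W_y\subseteq C_y$ satisfies $|W_y|\geq\eps|C_y|$ for all $y\in e-x$, then fewer than $\eps|C_x|$ vertices $v\in C_x$ have a link $L^{x\to v}$ of density less than $d$ on $W_{e-x}$.
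\end{enumerate}
The next lemma is a standard density increment; see \cite{PRR} for results of this type for graphs.

\begin{lemma}\label{lem:box}
Suppose $\delta\ll\eps,d,1/k$ and $1\leq|e|\leq k$. Let $L$ have density at least $d$ on a box $W_e$ whose sides all have size at least $1/\delta$. Then $L$ is $(\eps,d/2)$-dense on some box $A_e\subseteq W_e$ with $|A_x|\geq\delta|W_x|$ for all $x\in e$. If $|e|=1$, then we may take $A_e\subseteq L$.
\end{lemma}
\begin{proof}
If $|e|=1$, take $A_e=W_e\cap L$. In general, we may assume that $\eps\leq 1/4$. Start with $A_e=W_e$. Suppose that $L$ has density $\rho\geq d$ on $A_e$ but is not $(\eps,d/2)$-dense on it. By averaging, there is a box $B_e\subseteq A_e$ with $|B_x|=\lceil\eps|A_x|\rceil$ for all $x$ on which the density is less than $d/2$. Since $|B_e|\geq\eps^k|A_e|$, the density on $A_e\setminus B_e$ is at least $\rho+\eps^kd/2$. This set is a disjoint union of boxes whose sides are of the form $B_x$ or $A_x\setminus B_x$. Replace $A_e$ by the densest of these boxes. As long as $|A_x|\geq 2$, both $B_x$ and $A_x\setminus B_x$ have size at least $\eps|A_x|$. The density never exceeds $1$, so the process stops after at most $s=\lceil 2/(\eps^kd)\rceil$ steps. Any $\delta\leq\min\{d,\eps^s/2\}$ works.
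\end{proof}

\subsection{Systems and partial embeddings}\label{sec:systems}
Fix $k$, $\Delta$ and a set $V$ of size $n$. A \emph{system} $\cS$ consists of
\begin{itemize}
\item a linear hypergraph $F$ with at most $n$ vertices, edge sizes between $2$ and $k$, and maximum degree at most $\Delta$,
\item a nonempty \emph{candidate set} $C_x\subseteq V$ for each $x\in V(F)$, and
\item a relation $L_e$ on $e$ for each $e\in E(F)$.
\end{itemize}
The system is \emph{$(\eps,d)$-dense} if every $L_e$ is $(\eps,d)$-dense on $C_e$. For $U\subseteq V(F)$ and $v\in V$, put
\[\lambda_U(v)=\sum_{x\in U}\mu_{C_x}(v).\]
We call $\lambda(v)=\lambda_{V(F)}(v)$ the \emph{load} at $v$. It is the expected number of vertices sent to $v$ if each vertex picks a uniformly random candidate.

Given $Y\subseteq V(F)$ and $\phi:Y\to V$, let $L_e^\phi$ be the relation on $e\setminus Y$ consisting of the maps $g$ with $g\cup\phi|_{e\cap Y}\in L_e$. A \emph{partial embedding} of $\cS$ on $Y$ consists of an injection $\phi:Y\to V$ with $\phi(y)\in C_y$ for all $y\in Y$, and nonempty sets $C'_z\subseteq C_z$ for $z\in V(F)\setminus Y$, such that for every edge $e$,
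\begin{itemize}
\item if $e\subseteq Y$, then $\phi|_e\in L_e$, and
\item if $e\setminus Y=\{z\}$, then $C'_z\subseteq L_e^\phi$.
\end{itemize}
Its \emph{residual system} has vertex set $V(F)\setminus Y$ and candidate sets $C'_z$. The edges are the sets $e\setminus Y$ of size at least two, with relations $L_e^\phi$. We denote the load of the residual system by $\lambda'$. A partial embedding of $\cS$ followed by a partial embedding of its residual system is again a partial embedding of $\cS$, provided that the two images are disjoint.

\subsection{Matchings and color absorption}
We use the Birkhoff--von Neumann theorem in the following form (see \cite{Schrijver}).

\begin{lemma}\label{lem:birkhoff}
Let $Y,Z$ be finite sets. Let $f:Y\times Z\to[0,1]$ satisfy $\sum_vf(x,v)=1$ for all $x\in Y$ and $\sum_xf(x,v)\leq 1$ for all $v\in Z$. Then there is a random injection $\phi:Y\to Z$ with $\mathbb{P}[\phi(x)=v]=f(x,v)$ for all $x$ and $v$.
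\end{lemma}

The next lemma is the basis of color absorption in \cite{CIKL,CS,MMP}.

\begin{lemma}[{\cite[Lemma~3.3]{MMP}}]\label{lem:absorber}
Let $\alpha\in(0,1)$. Consider a bipartite graph with parts $S$ and $U$ in which every vertex of $S$ has degree at least $\alpha|U|$. Suppose that $\alpha^2|U|\geq 8|S|$, and let $\ell$ be an integer with $1\leq\ell\leq\alpha^7|S|/10^5$. Then there are disjoint sets $A,\Gamma\subseteq U$ with $|A|=|S|-\ell$ and $|\Gamma|\geq\alpha^7|U|/10^5$ such that, for every $\Gamma'\subseteq\Gamma$ of size $\ell$, there is a perfect matching between $S$ and $A\cup\Gamma'$.
\end{lemma}

\section{Proof sketch}

We follow the scheme of Chakraborti, Im, Kim and Liu~\cite{CIKL}, which builds on \cite{MMP}. There, a small subgraph is embedded first but left uncolored, and Lemma~\ref{lem:absorber} provides a flexible set of colors for it. The other colors are then used up, the last few on hand-picked edges that lie far apart. Finally, the small subgraph is colored with whatever remains. In our proof the vertices of the host play the role of the colors. A vertex of $H$ whose neighbors are all embedded plays the role of an uncolored edge.

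\medskip\noindent{\bf Step 1. Find an absorber.} We choose a set $S$ of vertices of $H$ that lie far apart, and embed the vertices at distance two and then at distance one from $S$. Each vertex of $S$ retains many possible images, so Lemma~\ref{lem:absorber} gives sets $A$ and $\Gamma$.

\medskip\noindent{\bf Step 2. Embed $H-S$, using every host vertex outside $A\cup\Gamma$.} We first embed everything except two families of small balls, leaving a few host vertices uncovered. We place these at centers of balls from the first family, and embed the rest of those balls into a random reservoir. We then place the unused vertices of the reservoir at centers of balls from the second family, and embed the rest of those balls into $\Gamma$.

\medskip\noindent{\bf Step 3. Embed $S$ using the absorber.}

\medskip
In \cite{CIKL,CS}, the bulk of $H$ is embedded one small piece at a time, which is where low bandwidth or separability is used. We instead embed one scattered set at a time by finding a matching, as in the proof of the blow-up lemma by R\"odl and Ruci\'nski~\cite{RR} and its randomized form in \cite{KKOT}.

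The obstacle is that weak regularity does not pass to links. Once a vertex of an edge is embedded, the rest of that edge must go into a hypergraph about which we know only that it has positive density. We restore regularity by shrinking the candidate sets with Lemma~\ref{lem:box}, using a coarser regularity parameter in each round. The new candidate sets are tiny, and many of them could fall in the same small part of the host. However, they can be placed inside any prescribed large subsets of the old ones. By the minimax theorem, they can therefore be chosen at random so that no load increases by much in expectation. Section~\ref{sec:balance} makes these choices simultaneously for a scattered set, and Section~\ref{sec:embed} iterates the result.

\section{Balancing lemma}\label{sec:balance}

We begin with a single vertex $x$ of a system. An \emph{$(\eps',d',\delta)$-move} at $x$ consists of an \emph{image} $v\in C_x$ and sets $A_y\subseteq C_y$ with $|A_y|\geq\delta|C_y|$ for $y\in N(x)$, such that the following holds for every edge $e\ni x$. The link $L_e^{x\to v}$ is $(\eps',d')$-dense on $A_{e-x}$, and it contains $A_{e-x}$ if $|e|=2$. For a move with image $v$, we put $A_x=\{v\}$.

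\begin{lemma}\label{lem:move}
Suppose $\eps\ll\delta\ll\eps',\xi,d,1/k,1/\Delta\leq 1$ and $1/n\ll\kappa,\eps$. Let $\cS$ be an $(\eps,d)$-dense system whose candidate sets have size at least $\kappa n$, and let $x$ be one of its vertices. Then there is a probability distribution on the $(\eps',d/2,\delta)$-moves at $x$ such that
\begin{equation}\label{eq:dominate}
\E[\mu_{A_y}(u)]\leq(1+\xi)\mu_{C_y}(u)\qquad\text{for all $y\in N(x)\cup\{x\}$ and $u\in V$.}
\end{equation}
\end{lemma}
\begin{proof}
There are finitely many moves. By the minimax theorem, it suffices to show that for any nonnegative weights $w_y(u)$ there is a move with
\begin{equation}\label{eq:dual}
\sum_y\sum_uw_y(u)\mu_{A_y}(u)\leq(1+\xi)\sum_y\sum_uw_y(u)\mu_{C_y}(u),
\end{equation}
where $y$ ranges over $N(x)\cup\{x\}$. Let $\overline w_y$ be the average of $w_y$ on $C_y$, and put
\[W_y=\{u\in C_y:w_y(u)\leq(1+\xi)\overline w_y\}.\]
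Markov's inequality gives $|W_y|\geq\xi|C_y|/2$. Any move with $A_y\subseteq W_y$ for all $y$ satisfies \eqref{eq:dual}, so it remains to find one.

Since $\Delta\eps<\xi/2$, property \ref{B2} gives a vertex $v\in W_x$ such that $L_e^{x\to v}$ has density at least $d$ on $W_{e-x}$ for every edge $e\ni x$. By linearity, the sets $e-x$ with $e\ni x$ partition $N(x)$. We may therefore apply Lemma~\ref{lem:box} to each of these links separately. The resulting boxes, together with $v$, form the required move.
\end{proof}

We now choose moves at all vertices of a scattered set, with distinct images.

\begin{lemma}[Balancing lemma]\label{lem:balance}
Suppose $\eps\ll\delta\ll\eps',\xi,d,1/k,1/\Delta\leq 1$ and $1/n\ll\kappa,\eps$. Let $\cS$ be an $(\eps,d)$-dense system whose candidate sets have size at least $\kappa n$ and whose loads are at most $1-4\xi$. Let $Y$ be a scattered set of its vertices. Then $\cS$ has a partial embedding on $Y$ whose residual system is $(\eps',d/2)$-dense and satisfies
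\[|C'_z|\geq\delta|C_z|\quad\text{for all $z\notin Y$},\qquad\lambda'(u)\leq\lambda(u)+4\xi\quad\text{for all $u\in V$}.\]
\end{lemma}
\begin{proof}
For $x\in Y$, let $\pi_x$ be the distribution given by Lemma~\ref{lem:move}, and let $\nu_x(v)$ be the probability that its image is $v$. For $u\in V$ and a move at $x$, define
\[g_{x,u}=\sum_{y\in N(x)}\mu_{A_y}(u),\qquad\text{and put}\qquad m_{x,u}(v)=\E_{\pi_x}\big[g_{x,u}\cdot\mathbf 1\{\text{the image is }v\}\big].\]
With $\Lambda=k\Delta/(\delta\kappa)$, we have $g_{x,u}\leq\Lambda/n$ and $\nu_x(v)\leq\Lambda/n$, and hence $m_{x,u}(v)\leq\Lambda^2/n^2$. As $Y$ is scattered, the sets $N(x)$ for $x\in Y$ are disjoint from each other and from $Y$. Let $N$ be their union. By \eqref{eq:dominate},
\begin{equation}\label{eq:sums}
\sum_{x\in Y}\nu_x(v)\leq\lambda(v)+\xi\qquad\text{and}\qquad\sum_{x\in Y}\E_{\pi_x}g_{x,u}\leq\lambda_N(u)+\xi.
\end{equation}

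We split the problem into many independent parts, so that the new loads will be concentrated. Let $q=\lceil n^{1/4}\rceil$. Assign each element of $Y$ to one of $Y^{(1)},\dots,Y^{(q)}$ and each element of $V$ to one of $V^{(1)},\dots,V^{(q)}$, independently and uniformly at random. By Lemma~\ref{lem:mcd}, we can fix an outcome in which the following hold for all $j\in[q]$, $x\in Y$ and $u,v\in V$.
\begin{enumerate}[label={\bfseries C\arabic*}]
\item\label{C1} $|Y^{(j)}|\leq 2n/q$.
\item\label{C2} $\nu_x(V^{(j)})\geq(1-\xi)/q$.
\item\label{C3} $\sum_{x'\in Y^{(j)}}\nu_{x'}(v)\leq(\lambda(v)+2\xi)/q$.
\item\label{C4} $\sum_{v'\in V^{(j)}}m_{x,u}(v')\leq(\E_{\pi_x}g_{x,u}+\xi/n)/q$.
\end{enumerate}
Indeed, each of these fails with probability at most $2\exp(-2\xi^2n/(\Lambda^4q^2))$.

For $x\in Y^{(j)}$ and $v\in V^{(j)}$, let $f(x,v)=\nu_x(v)/\nu_x(V^{(j)})$. Then $\sum_vf(x,v)=1$, while \ref{C2} and \ref{C3} give
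\[\sum_{x\in Y^{(j)}}f(x,v)\leq\frac{\lambda(v)+2\xi}{1-\xi}\leq 1.\]
Independently for each $j$, take a random injection $Y^{(j)}\to V^{(j)}$ as in Lemma~\ref{lem:birkhoff}. Their union is an injection $\phi:Y\to V$. Given $\phi$, choose a move at each $x\in Y$ independently, according to $\pi_x$ conditioned on the image being $\phi(x)$. Put $C'_y=A_y$ for $y\in N$, and $C'_z=C_z$ for all other $z\notin Y$.

Every edge meets $Y$ in at most one vertex. The edges meeting $Y$ have the required properties by the definition of a move. The other edges remain $(\eps/\delta,d)$-dense by \ref{B1}, and $\eps/\delta\leq\eps'$. It remains to bound the loads.

Fix $u\in V$ and let $Z_u=\sum_{x\in Y}g_{x,u}$, evaluated at the chosen moves. Then $\lambda'(u)\leq\lambda(u)-\lambda_N(u)+Z_u$. By \ref{C2}, \ref{C4} and \eqref{eq:sums},
\[\E Z_u=\sum_{j\in[q]}\sum_{x\in Y^{(j)}}\frac{\sum_{v\in V^{(j)}}m_{x,u}(v)}{\nu_x(V^{(j)})}\leq\frac{\lambda_N(u)+2\xi}{1-\xi}\leq\lambda_N(u)+3\xi,\]
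where the last inequality uses $\lambda_N(u)+3\xi\leq 1$. The contributions of the $q$ parts to $Z_u$ are independent, and each lies in $[0,2\Lambda/q]$ by \ref{C1}. By Lemma~\ref{lem:mcd}, we have $Z_u>\lambda_N(u)+4\xi$ with probability at most $2\exp(-\xi^2q/(2\Lambda^2))$. A union bound over $u$ completes the proof.
\end{proof}

\section{Embedding lemma with candidate sets}\label{sec:embed}

The next lemma embeds an arbitrary part of a system, provided that all loads are bounded away from $1$. It will be important that $\eps$ and $\delta$ do not depend on the size of the candidate sets.

\begin{lemma}[Embedding lemma]\label{lem:embed}
Given $k,\Delta\geq 2$ and $d,\gamma,\eps'\in(0,1)$, let $t=(k\Delta)^2$. There exist $\eps,\delta>0$ such that, for every $\kappa>0$, the following holds for all sufficiently large $n$.

Let $\cS$ be an $(\eps,d)$-dense system whose candidate sets have size at least $\kappa n$ and whose loads are at most $1-\gamma$. Let $Y$ be a set of its vertices such that $C_y\cap C_z=\varnothing$ whenever $y\in Y$ and $z\notin Y$. Then $\cS$ has a partial embedding on $Y$ whose residual system is $(\eps',2^{-t}d)$-dense and satisfies
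\[|C'_z|\geq\delta|C_z|\quad\text{for all $z\notin Y$},\qquad\lambda'(v)\leq\lambda(v)+\gamma/2\quad\text{for all $v\in V$}.\]
\end{lemma}
We refer to $\gamma$ as the \emph{slack}.
\begin{proof}
Put $\theta=\gamma/t$ and $\xi=\theta/(8t)$. Choose constants
\[\eps\ll\eps_0\ll\delta_1\ll\eps_1\ll\delta_2\ll\dots\ll\eps_{t-1}\ll\delta_t\ll\eps_t\ll\eps',\xi,d,1/k,1/\Delta,\]
and let $\delta=\delta_1\cdots\delta_t$. Partition $Y$ into scattered sets $Y_1,\dots,Y_t$.

We first shrink the candidate sets so that different sets $Y_s$ do not compete for the same host vertices. For $v\in V$ and $s\in[t]$, put $p_s(v)=\lambda_{Y_s}(v)+\theta$. Then $\sum_sp_s(v)\leq 1$. Independently give each $v$ at most one label, choosing label $s$ with probability $p_s(v)$. For each $y\in Y_s$ and $v\in C_y$, independently declare the pair $(y,v)$ \emph{active} with probability $\theta/p_s(v)$. For $y\in Y_s$, let
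\[C^0_y=\{v\in C_y:\text{$v$ has label $s$ and $(y,v)$ is active}\}.\]
For $z\notin Y$, let $C_z^0=C_z$.

For each $y\in Y$, the elements of $C_y$ belong to $C_y^0$ independently with probability $\theta$. Also $\lambda_{Y_s}(v)/p_s(v)\leq 1-\theta$. By Lemma~\ref{lem:mcd}, we can fix an outcome such that, for all $y\in Y$, $s\in[t]$ and $v\in V$,
\[|C_y^0|\geq(1-\xi)\theta|C_y|\qquad\text{and}\qquad\sum_{y'\in Y_s:\ (y',v)\text{ active}}\frac1{|C_{y'}|}\leq\theta(1-\theta+\xi).\]
Hence the new load at each vertex of $\bigcup_{y\in Y}C_y$ is at most $(1-\theta+\xi)/(1-\xi)\leq 1-\theta/2$. The loads at other vertices are unchanged. By \ref{B1}, the new system is $(\eps_0,d)$-dense.

Apply Lemma~\ref{lem:balance} to $Y_1,\dots,Y_t$ in turn, each time in the current residual system. Distances do not decrease on passing to a residual system, so these sets remain scattered. Before the $s$-th application, the system is $(\eps_{s-1},2^{1-s}d)$-dense, its candidate sets have size at least $\theta\delta\kappa n/2$, and its loads are at most
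\[1-\theta/2+4(s-1)\xi\leq 1-4\xi.\]
The lemma therefore applies with $\eps_{s-1},\delta_s,\eps_s$ in the roles of $\eps,\delta,\eps'$. The image of $Y_s$ consists of vertices with label $s$, so the $t$ images are disjoint and we obtain a partial embedding on $Y$.

The final system is $(\eps',2^{-t}d)$-dense, and $|C_z'|\geq\delta|C_z|$ for $z\notin Y$. At a vertex of $\bigcup_{z\notin Y}C_z$, the load was unchanged by the initial shrinking and then increased by at most $4t\xi\leq\gamma/2$. At every other vertex, the final load is zero.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We may assume that $d\leq 1/2$. Put $t=(k\Delta)^2$, $D=(k\Delta)^6$ and $d_*=4^{-t}d$. Choose constants
\[\eps\ll\eps_1\ll\gamma\ll\beta_1\ll p\ll\beta_2\ll\eta\ll\beta_0\ll\delta\ll\eps_2\ll d_*,1/k,1/\Delta,\]
and then let $1/n\ll\kappa,\eps$. In particular, Lemma~\ref{lem:embed} applies with slack $1/2$ to $(\eps_2,d_*)$-dense systems, and shrinks their candidate sets by a factor of at most $1/\delta$.

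Write $n_i=|V_i|$. For $U\subseteq V(H)$, write $U^i=U\cap X_i$. Whenever we have sets $W_i\subseteq V_i$ for $i\in[r]$, we write $W_y=W_i$ for $y\in X_i$. For $y\notin P$, put $T_y=V_y$.

We build $\phi$ in stages. An edge $e$ of $H$ is \emph{fresh} if none of its vertices has been embedded yet, and a fresh edge always carries the relation $G_e$. In every system to which we apply Lemma~\ref{lem:embed}, the candidate set of a vertex of $X_i$ will be a subset of $V_i$ of size at least $\sqrt\eps\,n_i$. This is because the set starts with size at least $\gamma n_i$ and has been shrunk at most once, by a factor that does not depend on $\eps$. By \ref{A1} and \ref{B1}, fresh edges are therefore always $(\sqrt\eps,d)$-dense on their candidate sets.

We start by choosing the centers of the balls.

\begin{claim}\label{cl:centers}
There are disjoint sets $Q_0,Q_1,Q_2\subseteq V(H)$ such that the following hold for all $i\in[r]$ and $j\in\{0,1,2\}$.
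\begin{enumerate}[label={\bfseries D\arabic*}]
\item\label{D1} The vertices of $Q_0\cup Q_1\cup Q_2$ are at distance at least $7$ from each other and from $P$.
\item\label{D2} $|Q_j^i|\geq\beta_jn_i/3$ and $|N^3[Q_j]\cap X_i|\leq 2D\beta_jn_i$.
\item\label{D3} Each $v\in V_i$ is accepted by at least $d\beta_1n_i/3$ vertices of $Q_1^i$.
\end{enumerate}
\end{claim}
\begin{poc}
Independently give each vertex at most one mark, choosing mark $j$ with probability $\beta_j$. Let $Q_j$ consist of the vertices with mark $j$ that are at distance at least $7$ from $P$ and from all other marked vertices. Then \ref{D1} holds. A vertex outside $N^6[P]$ lies in $Q_j$ with probability at least $\beta_j(1-3D\beta_0)\geq\beta_j/2$, and $|N^6[P]|\leq D\eps n_i$ by \ref{A3}. Any vertex lies in $N^3[Q_j]$ with probability at most $D\beta_j$. Changing one mark changes each quantity in \ref{D2} and \ref{D3} by at most $D^2$. The claim follows from \ref{A2} and Lemma~\ref{lem:mcd}.
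\end{poc}

Define
\[S=Q_0,\qquad I=N^1[S]\setminus S,\qquad J=(N^2[S]\setminus N^1[S])\cup P,\qquad K=N^1[J]\setminus(I\cup J).\]
For $j\in\{1,2\}$, let $B_j=N^2[Q_j]$ and $O_j=B_j\setminus N^1[Q_j]$. Let $M$ be the set of vertices outside $S\cup I\cup J\cup K\cup B_1\cup B_2$. By \ref{D1}, the sets $S,I,J,K,B_1,B_2,M$ partition $V(H)$. The following properties follow from the definitions and \ref{D1}.
\begin{itemize}
\item An edge meeting $J$ lies in $I\cup J\cup K$.
\item An edge meeting $S\cup I$ lies in $S\cup I\cup J$, and has at most one vertex in $S$.
\item An edge meeting $N^1[Q_j]$ lies in $B_j$ for $j\in\{1,2\}$, and no edge meets both $B_1$ and $B_2$.
\end{itemize}
By \ref{D2} and \ref{A3},
\begin{equation}\label{eq:small}
|S^i|+|I^i|+|J^i|+|K^i|\leq 3D\beta_0n_i.
\end{equation}
Finally, put $g_i=\lceil\gamma n_i\rceil$ and $\ell_i=\lceil\eta n_i\rceil$.

\medskip\noindent{\bf Step 1. Find an absorber.}
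Choose disjoint sets $Z_i,Z'_i\subseteq V_i$ with $|Z_i|=|K^i|+g_i$ and $|Z'_i|=\lfloor dn_i/4\rfloor$. Consider the system on $I\cup J\cup K$ formed by the edges meeting $J$, with candidate sets
\[C_y=Z_y\ \text{ for $y\in K$},\qquad C_y=Z'_y\ \text{ for $y\in I$},\qquad C_y=T_y\setminus(Z_y\cup Z'_y)\ \text{ for $y\in J$}.\]
The sets of the last kind have size at least $d|V_y|/2$. The load is at most $1-\gamma$ on each $Z_i$, and by \eqref{eq:small} it is at most $1/4$ elsewhere. Apply Lemma~\ref{lem:embed} with $Y=J$, slack $\gamma$ and $\eps'=\eps_1$. This defines $\phi$ on $J$ and respects all target sets. The residual system is $(\eps_1,2^{-t}d)$-dense. Its loads are at most $1-\gamma/2$ on each $Z_i$ and at most $1/2$ on each $Z_i'$. Each of its edges lies in $I$ or in $K$. We set aside the part on $K$ until Step~2-2.

Take the part on $I$, and add the vertices of $S$ and the fresh edges that meet $I$. Give each $x\in S^i$ the candidate set
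\[U_i=V_i\setminus(Z_i\cup Z_i'\cup\phi(J)),\]
which has size at least $n_i/2$. This system is $(\eps_2,d_*)$-dense and has loads at most $1/2$. Apply Lemma~\ref{lem:embed} with $Y=I$ and slack $1/2$. This defines $\phi$ on $I$, and gives each $x\in S^i$ a set $C^*_x\subseteq U_i$ of size at least $\delta|U_i|$. All neighbors of $x$ are now embedded, so any choice of $\phi(x)\in C_x^*$ satisfies every edge containing $x$.

For each $i$, apply Lemma~\ref{lem:absorber} with $\alpha=\delta$ and $\ell=\ell_i$ to the bipartite graph joining each $x\in S^i$ to $C^*_x\subseteq U_i$. This is possible by \ref{D2}, since $\eta\ll\beta_0\ll\delta$. After discarding some vertices of the flexible set, we obtain disjoint sets $A_i,\Gamma_i\subseteq U_i$ with $|A_i|=|S^i|-\ell_i$ and $|\Gamma_i|=2\ell_i$ that have the following property.
\begin{enumerate}[label={\bfseries E}]
\item\label{E} For every $\Gamma'\subseteq\Gamma_i$ of size $\ell_i$, there is a bijection $\psi:S^i\to A_i\cup\Gamma'$ with $\psi(x)\in C_x^*$ for all $x\in S^i$.
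\end{enumerate}
Fix a subset $W_i\subseteq\Gamma_i$ of size $\ell_i$.

\medskip\noindent{\bf Step 2. Embed the rest of $H-S$.}

\medskip\noindent{\bf Step 2-1. Choose a reservoir.}
Given sets $\Omega_i\subseteq V_i$ for $i\in[r]$, call a pair $(x,v)$ with $v\in V_x$ \emph{good for $\Omega$} if $G_e^{x\to v}$ has density at least $2d_*$ on $\Omega_{e-x}$ for every edge $e\ni x$.

\begin{claim}\label{cl:reservoir}
There are sets $R_i\subseteq V_i\setminus(Z_i\cup\phi(I\cup J)\cup A_i\cup\Gamma_i)$ such that the following hold for all $i\in[r]$.
\begin{enumerate}[label={\bfseries F\arabic*}]
\item\label{F1} $pn_i/2\leq|R_i|\leq 2pn_i$.
\item\label{F2} If $x\in X_i$ accepts $v\in V_i$, then $(x,v)$ is good for $R$.
\item\label{F3} For each $v\in R_i$, the pair $(x,v)$ is good for $W$ for at least half of the vertices $x\in Q_2^i$.
\end{enumerate}
\end{claim}
\begin{poc}
By \ref{A1} and \ref{B2}, for each $x\in X_i$ there are at most $\Delta\eps n_i$ vertices $v\in V_i$ such that $(x,v)$ is not good for $W$. By double counting, all but at most $2\Delta\eps n_i$ vertices of $V_i$ have the property in \ref{F3}. Let $V_i^*$ be the set of those that also lie outside $Z_i\cup\phi(I\cup J)\cup A_i\cup\Gamma_i$. By \eqref{eq:small},
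\[|V_i\setminus V_i^*|\leq 4D\beta_0n_i\leq dn_i/(2k).\]
Form $R_i$ by keeping each vertex of $V_i^*$ independently with probability $p$.

Suppose that $x$ accepts $v$, and let $e\ni x$. Then $|G_e^{x\to v}\cap V^*_{e-x}|\geq d|V_{e-x}|/2$. Each element of this set lies in $R_{e-x}$ with probability at least $p^{|e|-1}$. Changing the outcome at one vertex changes $|G_e^{x\to v}\cap R_{e-x}|$ by at most $kn^{|e|-2}$. By Lemma~\ref{lem:mcd}, there is an outcome in which \ref{F1} holds and, for all such $x$, $v$ and $e$,
\[|G_e^{x\to v}\cap R_{e-x}|\geq\frac d4\,p^{|e|-1}|V_{e-x}|\geq 2^{-k-1}d\,|R_{e-x}|\geq 2d_*|R_{e-x}|.\qedhere\]
\end{poc}

\noindent{\bf Step 2-2. Embed $K\cup M$.}
Let $b_i=|B_1^i|+|B_2^i|$. By \ref{D2}, we have $\beta_2n_i/3\leq b_i\leq 4D\beta_2n_i$. Since $\gamma\ll p\ll\beta_2\ll\eta$, it follows that $0\leq b_i-|R_i|-2g_i\leq\ell_i$. Choose $W_i'\subseteq\Gamma_i\setminus W_i$ of size $b_i-|R_i|-2g_i$, and let
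\[Z_i''=V_i\setminus(Z_i\cup\phi(I\cup J)\cup A_i\cup W_i\cup W'_i\cup R_i).\]
The six sets in this union are disjoint, so
\[|Z_i''|=n_i-(|K^i|+g_i)-|I^i|-|J^i|-|S^i|-(b_i-2g_i)=|M^i|+g_i.\]

Take the residual system on $K$ from Step~1. Add the vertices of $M\cup O_1\cup O_2$ and all fresh edges that meet $K\cup M$. These edges lie in $K\cup M\cup O_1\cup O_2$. Give the new vertices the candidate sets
\[C_y=Z''_y\ \text{ for $y\in M$},\qquad C_y=R_y\ \text{ for $y\in O_1$},\qquad C_y=W_y\ \text{ for $y\in O_2$}.\]
This system is $(\eps_1,2^{-t}d)$-dense, and its loads on $Z_i\cup Z_i''$ are at most $1-\gamma/2$. By \ref{D2} and \ref{F1},
\begin{equation}\label{eq:ratios}
\frac{|B_1^i|}{|R_i|}\leq\frac{4D\beta_1}{p}\leq\frac\delta8\qquad\text{and}\qquad\frac{|B_2^i|}{|W_i|}\leq\frac{2D\beta_2}{\eta}\leq\frac\delta8,
\end{equation}
so the loads on $R_i\cup W_i$ are at most $1/8$.

Apply Lemma~\ref{lem:embed} with $Y=K\cup M$, slack $\gamma/2$ and $\eps'=\eps_2$. This defines $\phi$ on $K\cup M$. The residual system is the disjoint union of a system $\cS_1$ on $O_1$ and a system $\cS_2$ on $O_2$. Both are $(\eps_2,d_*)$-dense and have loads at most $1/4$. Exactly $2g_i$ vertices of $Z_i\cup Z_i''$ remain unused.

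\medskip\noindent{\bf Step 2-3. Use up the host vertices outside the absorber.}
Let $\Omega^1_i=R_i$ and $\Omega_i^2=W_i$. The following claim lets us cover prescribed host vertices while embedding $B_j$.

\begin{claim}\label{cl:cover}
Let $j\in\{1,2\}$, and suppose that no vertex of $B_j$ is embedded and no vertex of $\bigcup_i\Omega_i^j$ is used. Let $E\subseteq V\setminus\bigcup_i\Omega_i^j$ be a set of unused vertices. Suppose that there are distinct vertices $x_v\in Q_j$, for $v\in E$, such that each pair $(x_v,v)$ is good for $\Omega^j$. Then $\phi$ extends injectively to $B_j$, respecting the parts and satisfying every edge that meets $B_j$, so that
\[E\subseteq\phi(B_j)\subseteq E\cup\bigcup_{i\in[r]}\Omega_i^j.\]
\end{claim}
\begin{poc}
Set $\phi(x_v)=v$ for $v\in E$. For each edge $e\ni x_v$, apply Lemma~\ref{lem:box} to $G_e^{x_v\to v}$ on the box $\Omega^j_{e-x_v}$. We obtain sets $C_y\subseteq\Omega^j_y$ with $|C_y|\geq\delta|\Omega_y^j|$, for $y\in e-x_v$, on whose product this link is $(\eps_2,d_*)$-dense. If $|e|=2$, then the link contains $C_y$. By linearity and \ref{D1}, no vertex $y$ receives two such sets. Give every other unembedded vertex $y\in N^1[Q_j]$ the candidate set $\Omega_y^j$.

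Add these vertices to $\cS_j$. Also add the sets $e-x_v$ of size at least two, with their links as relations, and all edges inside $B_j$ that are still fresh. The resulting system is $(\eps_2,d_*)$-dense. By \eqref{eq:ratios}, its load on $\Omega_i^j$ is at most
\[\frac14+\frac{|B_j^i|}{\delta|\Omega_i^j|}\leq\frac12.\]
Apply Lemma~\ref{lem:embed} with slack $1/2$ and with $Y$ equal to its whole vertex set. The edges inside $B_j$ are then satisfied by construction. Every other edge meeting $B_j$ belonged to the system in Step~2-2, so it is accounted for by a relation or a candidate set of $\cS_j$.
\end{poc}

First let $E$ be the set of unused vertices in $\bigcup_i(Z_i\cup Z_i'')$. By \ref{D3} and \ref{F2}, each $v\in E\cap V_i$ forms a good pair for $R$ with at least $d\beta_1n_i/3\geq 2g_i$ vertices of $Q_1^i$. We can therefore choose distinct vertices $x_v$ greedily, and apply Claim~\ref{cl:cover} with $j=1$.

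Next let $E=\bigcup_iR_i\setminus\phi(B_1)$. By \ref{F3}, \ref{D2} and \ref{F1}, each $v\in E\cap V_i$ forms a good pair for $W$ with at least $\beta_2n_i/6\geq|R_i|$ vertices of $Q_2^i$. We again choose distinct vertices $x_v$ greedily, and apply Claim~\ref{cl:cover} with $j=2$.

\medskip\noindent{\bf Step 3. Embed $S$ using the absorber.}
Now $\phi$ is an injection on $V(H)\setminus S$ that respects the parts and the target sets. Every edge disjoint from $S$ meets $I\cup J$, meets $K\cup M$, or lies in $B_1$ or $B_2$, so it has been satisfied in one of the preceding steps.

For each $i$, all vertices of $Z_i\cup Z_i''\cup R_i$ are used, and no vertex of $A_i$ is used. Hence the set of unused vertices of $V_i$ has the form $A_i\cup\Gamma_i'$ with $\Gamma'_i\subseteq W_i\cup W_i'\subseteq\Gamma_i$. Since $|X_i|=|V_i|$, this set has exactly $|S^i|$ elements, and so $|\Gamma_i'|=\ell_i$. By \ref{E}, we can map $S^i$ bijectively onto it with $\phi(x)\in C_x^*$ for all $x\in S^i$. This satisfies the remaining edges and completes the proof of Theorem~\ref{main}.\qed

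\section{Proofs of Theorems~\ref{thm:dense} and~\ref{thm:transversal}}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\eps_0$ be given by Theorem~\ref{main} for $k$, $\Delta$ and $d/2$, and put $\eps=d\eps_0^k/2$. By adding isolated vertices, we may assume that the guest $H$ has $n$ vertices. Take $r=1$, $V=V(G)$ and $P=\varnothing$. For each $e\in E(H)$, let $G_e$ consist of the bijections from $e$ to an edge of $G$. On any box with sides of size at least $\eps_0n$, this relation has density at least $d-\eps/\eps_0^k=d/2$. Each of its links has density at least $d$ by the degree condition. Thus \ref{A1} and \ref{A2} hold, and Theorem~\ref{main} gives a copy of $H$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
Let $H^+$ be the $3$-graph on $V(H)\cup E(H)$ with an edge $\{x,y,xy\}$ for each $xy\in E(H)$. It is linear, has maximum degree at most $\Delta$, and has at most $(1+\Delta)n$ vertices. Partition its vertex set into the sets $X_i$ and the nonempty sets $E_{ij}$, and partition $V\cup\cC$ into the corresponding sets $V_i$ and $\cC_{ij}$. For $xy\in E_{ij}$ with $x\in X_i$ and $y\in X_j$, let the relation of $\{x,y,xy\}$ be
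\[\{(u,v,c)\in V_i\times V_j\times\cC_{ij}:uv\in E(G_c)\}.\]
All these relations are $(\eps,d)$-super-dense, so \ref{A1} and \ref{A2} hold. Every part has size at least $\kappa n$, so \ref{A3} holds for the restricted vertices. Apply Theorem~\ref{main} with $k=3$ and with $\kappa/(1+\Delta)$ in place of $\kappa$. The resulting bijection embeds $V(H)$ into $V$. It also assigns the colors bijectively to the edges of $H$, so that the image of each edge lies in the graph of its color.
\end{proof}

\end{document}
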